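# Probabilistic testing beyond finite state: characterisations and axioms for recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that probabilistic must testing coincides with failure simulation, and with a finitary modal logic, for all finitely branching processes. These may have infinitely many states and may diverge. The corresponding theorem for may testing holds under a tightness condition on internal moves. Neither hypothesis can be dropped, and scalar and vector testing differ in general. For recursive probabilistic CSP we show that no effective complete axiomatisation exists, even for finite-state terms, and we give complete axiomatisations with one infinitary rule.

## 1. Previous work

Deng, van Glabbeek, Hennessy and Morgan [1] characterised the may and must preorders on recursion-free probabilistic CSP (pCSP) in three ways: by simulation and failure simulation, by modal logics, and by inequational axioms. They left the extension to recursion open. The strongest related results I know are these.

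- The same authors [2] extended the simulation and logical characterisations to *finitary* processes, which are finite-state and finitely branching.
- For finitary processes, one success action (scalar testing) is as powerful as many (vector testing) [3].
- For countable systems, results of Segala [4] and of Lynch, Segala and Vaandrager [5] identify *vector may* testing, using infinite tests, with simulation. McIver, Rabehaja and Struth [6, §3] record as unknown whether scalar and vector testing agree in the infinite case.
- Probabilistic weak bisimilarity has a complete axiomatisation for finite-state recursion [7]. I know of none for the testing preorders.

Theorem 1 below removes the finite-state hypothesis from [2] and [3]. Theorem 2 shows that its hypotheses are needed and answers the question in [6]. Theorems 3 and 4 address the axiomatisation problem for recursion.

## 2. Definitions

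We follow [1], with the infinite weak moves and subdistributions of [2].

### Processes

Fix a finite set Act of visible actions a, and let α range over Act ∪ {τ}. A *pLTS* has countably many states and countably many transitions s →^α Γ, where Γ is a probability distribution on states. A *process* is a distribution, and properties of a process refer to its reachable pLTS. A pLTS is *finitely branching* if each state has finitely many transitions.

A *measure* μ is a subdistribution on states, with mass |μ| ≤ 1. We identify a state with its point distribution and write f(μ) = Σ_s μ(s)f(s).

After each finite path, a *scheduler* randomly either stops or chooses a transition. It may use private memory and randomness, since conditioning on the path removes them. We write:

- μ ⇒ ν, or μ ⇒^τ ν, if some scheduler using only τ-transitions, started in μ, stops at each t with probability ν(t). Missing mass represents divergence.
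- μ →^α ν if ν results from all of μ taking one α-transition.
- μ ⇒^a ν for μ ⇒ →^a ⇒ ν.

Mixing, restarting and concatenating schedulers gives three facts, used throughout.

- The relation ⇒^α is closed under countable nonnegative combinations of mass at most 1.
- If Σ p_i μ_i ⇒^α ν with all p_i > 0, then ν = Σ p_i ν_i with μ_i ⇒^α ν_i.
- The relation ⇒^α absorbs ⇒ on either side.

A state *refuses* X ⊆ Act if it has no transition labelled in X ∪ {τ}. A measure refuses X if every state in its support does.

A pLTS is *tight* if for each state s and ε > 0 there is a finite set K such that every ν with s ⇒ ν has mass at most ε outside K. Finite-state systems and τ-free systems are tight. So are finitely branching *convergent* systems, in which every τ-scheduler stops almost surely (see the proof of Lemma 9).

### Terms

Recursive pCSP has the syntax

P ::= S | P ⊕_p P,  S ::= nil | a.P | P ⊓ P | S □ S | S |_A S | x | rec x.P.

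The semantics is that of [1], plus rec x.P →^τ P[rec x.P/x]. In particular, ⊕_p selects its left argument with probability p, ⊓ is resolved by a τ-step, and □ is resolved only by a visible action. Put τ.P = P ⊓ P and Ω = rec x.x.

Closed terms denote finitely branching processes whose distributions have finite support. They need not be finitary. For example, rec x.((x □ x) ⊕_{2/3} nil) diverges with probability 1/2, although none of its states diverges with probability 1.

### Tests

A *test* T is a process with designated success states, written ω in terms. It is *finite* if it is a recursion-free term.

In T‖Δ, a pair (u,s) has no moves if u is a success state. Otherwise it moves by a τ-step of either component or by synchronising on a visible action. A scheduler is *maximal* if it stops only where no move exists. Its *outcome vector* o gives, for each success state u, the probability o(u) of ending with the test in u. Let A(T,Δ) be the set of totals Σ_u o(u). Define:

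- Δ ⊑_may Θ if, for all T, each element of A(T,Δ) is at most some element of A(T,Θ);
- Θ ⊑_must Δ if, for all T, each element of A(T,Δ) is at least some element of A(T,Θ).

The *vector* preorders compare outcome vectors pointwise instead of their totals.

### Simulations

For a relation R from states to measures, write μ R† ν if μ = Σ p_i s_i and ν = Σ p_i ν_i for a countable family with s_i R ν_i.

A *simulation* is a relation R from states to distributions such that s R ν and s →^α Γ imply ν ⇒^α ν′ for some ν′ with Γ R† ν′.

A *failure simulation* is a relation R from states to measures such that s R ν implies:

- **(F1)** if s ⇒^α μ, then ν ⇒^α ν′ for some ν′ with μ R† ν′;
- **(F2)** if s ⇒ μ and μ refuses X, then ν ⇒ ν′ for some ν′ refusing X.

Let ◁_S and ◁_FS be the largest such relations. Write Δ ⊑_S Θ if Θ ⇒ ν for some ν with Δ ◁_S† ν. Write Θ ⊑_FS Δ if Θ ⇒ ν for some ν with Δ ◁_FS† ν. In both cases Θ does the simulating.

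### Logics

The logic 𝓕 has ⊤, binary conjunction and the following constructs.

- ν ⊨ ⟨a⟩φ if ν ⇒^a ν′ for some ν′ ⊨ φ.
- ν ⊨ ⊕_i p_i·φ_i if ν ⇒ Σ p_i ν_i for some measures ν_i ⊨ φ_i. The sum is finite, Σ p_i = 1, and summands of weight zero are omitted.
- ν ⊨ ref(X) if ν ⇒ ν′ for some ν′ refusing X.
- ν ⊨ div if ν ⇒ 0.

The logic 𝓛 omits ref and div, and all measures in its clauses have mass 1. We write ⟨τ⟩φ for the sum with the single summand φ.

## 3. Results

**Theorem 1.** Let Δ be any process and let Θ be finitely branching.

(a) The following are equivalent:

1. Θ ⊑_FS Δ;
2. Θ is below Δ in the vector must preorder;
3. Θ ⊑_must Δ;
4. the condition defining Θ ⊑_must Δ holds for finite tests;
5. Θ satisfies every 𝓕-formula that Δ satisfies.

(b) If Θ is also tight, the following are equivalent:

1. Δ ⊑_S Θ;
2. Δ is below Θ in the vector may preorder;
3. Δ ⊑_may Θ;
4. the condition defining Δ ⊑_may Θ holds for finite tests;
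5. Θ satisfies every 𝓛-formula that Δ satisfies.

**Theorem 2.** Finite branching cannot be dropped from either part of Theorem 1, even for finite-state Θ. Tightness cannot be dropped from (b). In each case the scalar preorder can hold, for all countable tests, while a finite test refutes the vector preorder.

**Theorem 3.** On finitary terms with rational probabilities, three visible actions and no parallel composition, both preorders and both induced equivalences are Π⁰₁-complete. Hence none has a sound and complete recursively enumerable proof system.

To state the last theorem, recall the axioms of [1]. The common equations are:

- the convex-combination laws for ⊕;
- idempotence, commutativity and associativity of ⊓;
- commutativity and associativity of □, with unit nil, and distributivity of □ over ⊕;
- a.P □ a.Q = a.P ⊓ a.Q;
- a.P □ (Q ⊓ R) = (a.P □ Q) ⊓ (a.P □ R);
- the expansion of (P₁ ⊓ P₂) □ (Q₁ ⊓ Q₂) as the internal choice of its four τ-derivatives.

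The theory E_may adds

a.P □ b.Q = a.P ⊓ b.Q,  P ⊑ P ⊓ Q,  nil ⊑ P,  a.(P ⊕_p Q) ⊑ a.P ⊕_p a.Q.

By [1], E_may is sound and complete for may testing by finite tests, on terms without recursion or parallel composition.

The theory E_must instead adds P ⊓ Q ⊑ Q and the schema

**(M)** R ⊓ (⊓_i P_i) ⊑ □_i a_i.Q_i, provided P_i →^{a_i} Q_i for all i and R refuses Act ∖ {a_i}_i.

Let E_Ω be E_must extended with a constant Ω and the axioms Ω ⊑ P and P □ Ω ⊑ Ω.

We use two kinds of approximant. To form Pⁿ, replace every outermost rec x.R in P by τ.(R[rec x.R/x]), do this n times, and then replace the remaining outermost recursions by Ω. For 0 < λ ≤ 1, define

- u_0^λ(s) = nil,
- u_{n+1}^λ(s) = nil ⊓ ⊓_{s →^α Γ} (α.U_n^λ(Γ) ⊕_λ nil),
- U_n^λ(Γ) = (⊕_t Γ(t)·u_n^λ(t)) ⊕_λ nil.

Here ⊕_1 selects its left argument, and an empty internal choice is omitted.

**Theorem 4.** Let P and Q be closed terms of recursive pCSP, possibly infinite-state.

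(a) If they contain no parallel composition, then P ⊑_must Q if and only if

for all n and all λ ∈ (0,1) there is m with E_Ω ⊢ Pⁿ ⊕_λ Ω ⊑ Q^m.

(b) We have sup A(T,P) ≤ sup A(T,Q) for all tests T if and only if

for all n and all λ ∈ (0,1) there is m with E_may ⊢ U_n^λ(P) ⊑ U_m^1(Q).

If Q is tight, in particular if it is finitary, these conditions are equivalent to P ⊑_may Q.

As in [1], the must axioms exclude parallel composition. For non-tight Q, part (b) characterises the comparison of suprema, and I do not characterise ⊑_may itself.

## 4. Soundness

This section needs no branching or tightness assumption.

**Lemma 5.** Let ◁ be ◁_S or ◁_FS.

(a) The relation ◁† is closed under countable nonnegative combinations. If (Σ_j μ_j) ◁† ν, then ν = Σ_j ν_j with μ_j ◁† ν_j.

(b) If μ ◁_FS† ν, then |ν| ≤ |μ|, and (F1) and (F2) hold with μ in place of s.

(c) Suppose μ ◁_S† ν. Then |ν| = |μ|. A step μ →^α μ′ is matched by some ν ⇒^α ν′, and a move μ ⇒ μ′ by some ν ⇒ ν′ + ρ, in both cases with μ′ ◁_S† ν′.

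*Proof.* Closure in (a) is immediate. For the splitting, put μ = Σ μ_j and divide each weight p_i of the lifting into the parts p_i μ_j(s_i)/μ(s_i).

For (b), and for single steps in (c), decompose the move over the states s_i, match each part and recombine. The mass statements follow from the definition of lifting.

For μ ⇒ μ′ in (c), let μ_n be the measure reached after n steps. Write μ_n = μ_n^× + μ_n^→, where μ_n^× stops and μ_n^→ →^τ μ_{n+1}. Starting from ν_0 = ν, we inductively obtain related measures ν_n = ν_n^× + ν_n^→ with ν_n^→ ⇒ ν_{n+1}. Run these schedulers in succession and put ν′ = Σ ν_n^×. Runs that pass through all phases but take only finitely many steps are stopped, and they form ρ. ∎

**Proposition 6.** In both parts of Theorem 1, condition 1 implies conditions 2 and 5.

*Proof.* Satisfaction is preserved backwards along ⇒. With Lemma 5, induction on φ shows that μ ⊨ φ and μ ◁† ν imply ν ⊨ φ. For 𝓛 all masses are 1, so the remainder ρ in Lemma 5(c) vanishes. This gives condition 5.

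For condition 2, fix a maximal scheduler of T‖Δ. Cut its runs into *rounds*, a round ending whenever the test moves. Let μ_n^u(s) be the probability that round n starts at (u,s). For a success state u, the outcome is o(u) = Σ_n |μ_n^u|.

For any other u, let e range over its transitions u →^{α_e} Γ_e. Round n has the form

μ_n^u ⇒ κ + Σ_e μ_e.

Here κ is the deadlocked part. It is zero if u has a τ-transition, and otherwise it refuses the set X of labels enabled at u. The part μ_e accompanies e and becomes μ′_e. Thus μ′_e = μ_e if α_e = τ, and μ_e →^{α_e} μ′_e otherwise. Summing over the transitions of all non-success states gives

μ_{n+1}^v = Σ_e Γ_e(v) μ′_e.

In the must case we build a scheduler of T‖Θ round by round, maintaining the invariant

|ν_n^u| ≤ |μ_n^u|, and ν_n^u ⇒ ν for some ν with μ_n^u ◁_FS† ν.

It holds initially. By Lemma 5, ν_n^u ⇒ κ′ + Σ ν_e, where μ_e ◁_FS† ν_e, κ′ refuses X, and |κ′| ≤ |κ|. So κ′ is deadlocked.

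For visible e, choose ν_e ⇒ →^{α_e} ν′_e ⇒ ν″_e with μ′_e ◁_FS† ν″_e. Perform this move up to ν′_e, synchronising with e, and defer the last ⇒ to the next round. For internal e, let the test take e and put ν′_e = ν_e. In either case |ν′_e| ≤ |μ′_e|, so the invariant is preserved. The resulting scheduler is maximal, and its outcome is pointwise at most o.

In the may case use the same construction with ◁_S and equality of masses. Continue the part matching κ, and any remainder ρ, by an arbitrary maximal scheduler. The outcome is pointwise at least o. ∎

The implications 2 ⟹ 3 ⟹ 4 are immediate.

## 5. Convexity and compactness

Give measures the topology of pointwise convergence, in which they form a compact metrisable space. For g with values in [0,1], the map ν ↦ g(ν) is lower semicontinuous by Fatou's lemma. It is continuous on distributions, and on measures below a fixed measure.

The first lemma is a standard minimax principle of Ky Fan type.

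**Lemma 7.** Let K be a nonempty compact convex set, and H a convex set of lower semicontinuous affine functions K → ℝ. If each h ∈ H is nonpositive somewhere, then all are nonpositive at a common point.

*Proof.* By compactness it suffices, given h_1, …, h_k and ε > 0, to find a point where all h_i ≤ ε. If there is none, the convex set {(h_i(x))_i : x ∈ K} misses (−∞,ε)^k. Separation gives a probability vector w with Σ w_i h_i ≥ ε on K, a contradiction. ∎

The next lemma is a form of the Blackwell–Strassen dilation theorem [10]. It replaces the characteristic formulae and tests of [1]. Convex separation was already used for testing in [3].

**Lemma 8 (splitting).** Let G be a convex set of functions from states to [0,1], containing 0 and 1 and closed under binary minimum. Suppose g(ν) ≤ g(μ) for all g ∈ G. Then ν = Σ_s μ(s)ν_s for measures ν_s satisfying g(ν_s) ≤ g(s) for all g ∈ G and all s in the support of μ.

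*Proof.* Fix a finite subset J of the support of μ. Let μ_s be the restriction of μ to s for s ∈ J, and let μ_∗ be the rest of μ. Let K be the compact convex set of decompositions ν = Σ η_j, indexed by J ∪ {∗}. Given g_s ∈ G for s ∈ J and a constant g_∗ ∈ [0,1], put

h(η) = Σ_j (g_j(η_j) − g_j(μ_j)).

These functions form a convex set. Let g = min_j g_j, which lies in G. Assigning each state to an index attaining this minimum gives h(η) ≤ g(ν) − g(μ) ≤ 0.

By Lemma 7, one decomposition works for all h. Taking all but one g_j to be zero gives

g(η_s) ≤ μ(s)g(s) for all g ∈ G and s ∈ J, and |η_∗| ≤ |μ_∗|.

Let J increase to the support of μ, and pass to a subsequence along which every η_s converges. The inequalities for η_s persist, and η_∗ tends to 0. Since |η_s| ≤ μ(s) throughout, dominated convergence gives ν = Σ_s η_s in the limit. Put ν_s = η_s/μ(s). ∎

A *partial a-move* of ν is a pair (ρ,ν′) such that ν ⇒ ρ + ρ′ and ρ′ ⇒^a ν′ for some ρ′. A *partial τ-move* is a pair (0,ν′) with ν ⇒ ν′. We regard such a pair as a measure on two copies of the state space, and call it *full* if it has mass 1.

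**Lemma 9.** Let ν be a measure in a finitely branching pLTS.

(a) The measures that dominate some partial α-move of ν form a compact convex set.

(b) If the pLTS is tight and |ν| = 1, the full partial α-moves of ν form a nonempty compact convex set.

*Proof.* Convexity and nonemptiness are clear.

*Reduction to α = τ.* Take two copies of the system. Turn the a-transitions of the first into τ-transitions leading into the second. Partial a-moves are exactly the ⇒-moves starting in the first copy. Finite branching is preserved.

So is tightness. By stopping at the first exit, tightness gives a finite K that a run in the first copy leaves with probability at most ε. The finitely many a-transitions from K each land in a common finite set, up to probability ε. Now apply tightness to the states of that set in the second copy.

*Part (a).* Schedulers form a countable product of finite-dimensional simplices, which is compact and metrisable. Let ν_σ be the result of the scheduler σ. The probability of following a given finite path and then stopping is continuous in σ. Hence ν_σ(t), a sum of such probabilities, is lower semicontinuous. If ν_{σ_n} ≤ η_n and η_n → η, any limit point σ of (σ_n) therefore satisfies ν_σ ≤ η.

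*Part (b) for convergent systems.* Here every ν_σ has mass 1. If σ_n → σ, lower semicontinuity and dominated convergence give Σ_t (ν_σ(t) − ν_{σ_n}(t))⁺ → 0. As the masses are equal, σ ↦ ν_σ is continuous in ℓ¹. Its image is thus ℓ¹-compact. This also shows that such systems are tight.

*Part (b) in general.* We collapse end components, as in [11]. Put s ∼ t if s ⇒ t and t ⇒ s. The classes are finite by tightness. Call a τ-transition *inert* if its target is supported in the class of its source.

Under any τ-scheduler, almost surely only finitely many non-inert steps occur. Indeed, by tightness almost every run visits only finitely many states. Also, almost surely, every possible successor of a transition taken infinitely often is visited infinitely often. So on almost every infinite run, the transitions taken infinitely often form a finite, closed, strongly connected subsystem, and only finitely many steps lie outside it. Choosing uniformly among its transitions leads from any of its states to any other with probability 1. Hence all its transitions are inert.

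Form the quotient system whose states are the classes and whose transitions are the images of the non-inert τ-transitions. It is finitely branching. Each of its schedulers can be realised in the original system, by moving with probability 1 to the source of each chosen transition. Thus the quotient is convergent.

Let π be the projection to classes. For distributions ν and ν′,

ν ⇒ ν′ if and only if πν ⇒ πν′.

From left to right, delete the inert steps and keep the actual state in private memory. From right to left, realise the scheduler and finally redistribute within each class.

The map π on measures preserves mass, and it is continuous because the classes are finite. The required set is therefore the preimage of a compact set, so it is closed and hence compact. ∎

## 6. Proof of Theorem 1

### A family of finite tests

For g from states to [0,1], define

Inf_α g(ν) = inf (|ρ| + g(ν′)),  Sup_α g(ν) = sup g(ν′),

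where (ρ,ν′) ranges over the partial α-moves of ν. Both are linear in ν, so they are given by functions on states. For a distribution ν, the supremum is unchanged if restricted to full moves: stop the scheduler after n steps and let n grow.

Let r_X be Inf_τ applied to the indicator of the states that do not refuse X. Define two sets of functions, uniformly over all pLTSs.

- V_must is generated from 0, 1 and the r_X by convex combinations and the operations Inf_α min(f_1, …, f_k).
- V_may is generated from 0 and 1 by convex combinations and the operations Sup_α max(f_1, …, f_k).

Every f ∈ V_must equals inf A(T,·) for a finite test T, and every f ∈ V_may equals sup A(T,·) for a finite test T. To see this, use nil, ω and □_{a∈X} a.ω for the generators, and probabilistic choice for convex combinations. Given tests T_i for the f_i, let W = ⊓_i T_i, or τ.T_1 if k = 1.

Against W, a scheduler runs the process internally and, unless it diverges, chooses some i. This realises Inf_τ and Sup_τ. The test τ.ω □ a.W realises Inf_a, because mass that neither synchronises nor diverges must succeed. The test a.W realises Sup_a.

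Condition 4 therefore implies, in parts (a) and (b) respectively,

**(A)** f(Θ) ≤ f(Δ) for all f ∈ V_must;

**(B)** f(Δ) ≤ f(Θ) for all f ∈ V_may.

It remains to show that these inequalities imply condition 1 and follow from condition 5.

### (A) implies failure simulation

For ν in the pLTS of Θ, write ν ≼ μ if f(ν) ≤ f(μ) for all f ∈ V_must. Put s R ν if ν ≼ s.

**Claim.** If ν ≼ μ and μ ⇒^α μ′, then ν ⇒^α ν′ for some ν′ with μ′ R† ν′.

Let G consist of the finite minima of members of V_must. It is convex, because

p·min_i f_i + (1−p)·min_j f′_j = min_{i,j} (p f_i + (1−p) f′_j).

For g ∈ G we have Inf_α g ∈ V_must, so

Inf_α g(ν) ≤ Inf_α g(μ) ≤ g(μ′).

By Lemma 9(a) and lower semicontinuity, the first infimum is attained. Apply Lemma 7, on the set in Lemma 9(a), to the functions

(ρ,ν′) ↦ |ρ| + g(ν′) − g(μ′),  g ∈ G.

Decrease the resulting common point to an actual partial move (ρ,ν′). The inequalities persist. Taking g = 0 gives ρ = 0, so ν ⇒^α ν′. Lemma 8 now gives μ′ R† ν′, proving the claim.

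The claim gives (F1) for R. For (F2), suppose s R ν and s ⇒ μ with μ refusing X. Then r_X(ν) ≤ r_X(s) = 0. This infimum is attained, so ν ⇒ ν′ for some ν′ refusing X.

Thus R is a failure simulation. Applying the claim to Θ ≼ Δ and Δ ⇒ Δ gives Θ ⊑_FS Δ.

### (B) implies simulation

For distributions ν in the pLTS of Θ, put s R ν if f(s) ≤ f(ν) for all f ∈ V_may. Let G be the convex set of finite maxima of members of V_may.

Suppose μ, μ′ and ν are distributions, f(μ) ≤ f(ν) for all f ∈ V_may, and μ ⇒^α μ′. For g ∈ G,

g(μ′) ≤ Sup_α g(μ) ≤ Sup_α g(ν).

The last supremum is attained on the compact set of Lemma 9(b). Lemma 7 gives a single full partial move (ρ,ν′) with g(μ′) ≤ g(ν′) for all g ∈ G. Taking g = 1 gives |ν′| = 1 and ρ = 0.

Apply Lemma 8 to {1−g : g ∈ G}, obtaining ν′ = Σ μ′(s)ν_s. Each ν_s has mass at most 1, hence exactly 1. Therefore g(s) ≤ g(ν_s) for all g ∈ G, and μ′ R† ν′.

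It follows, as before, that R is a simulation and Δ ⊑_S Θ.

### Condition 5 implies (A) and (B)

For (A) it suffices to prove the following. For every f ∈ V_must, distribution μ and ε > 0, there is φ ∈ 𝓕 such that μ ⊨ φ and every measure ν ⊨ φ has f(ν) ≤ f(μ) + ε.

We use induction on f. For constants take ⊤, and for convex combinations take a conjunction.

For r_X, choose a ⇒-move of μ that leaves mass p ≤ r_X(μ) + ε on states not refusing X. Take p·⊤ ⊕ (1−p)·ref(X).

For f = Inf_α min_i f_i, choose a partial move (ρ,μ′) within ε/2 of the infimum. Split μ′ = Σ μ_i according to a minimising index. Put p = |ρ|. If p = 1, take ⊤. Otherwise put q_i = |μ_i|/(1−p) and q_0 = 1 − Σ q_i. For nonzero μ_i, let φ_i be the formula for f_i, μ_i/|μ_i| and ε/2. Take

φ = p·⊤ ⊕ (1−p)·⟨α⟩(q_0·div ⊕ ⊕_i q_i·φ_i).

Then μ ⊨ φ. Any ν ⊨ φ has a partial move witnessing

f(ν) ≤ p + Σ_i f_i(μ_i) + ε/2 ≤ f(μ) + ε.

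For (B), reverse the inequalities, use maximising indices and choose full moves. Then q_0 = 0, and the formulae lie in 𝓛. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

For x, y ∈ [−1,1], let D(x,y) give the states a.nil, b.nil and c.nil the probabilities

1/3 + x/9,  1/3 + y/9,  1/3 − (x+y)/9.

Put Δ = D(0,0), D_0 = D(−1,0), and D_n = D(1/n, 1/n²) for n ≥ 1. Define two processes.

- Θ₁ is a state with a τ-transition to every D_n. It is finite-state, hence tight.
- Θ₂ is the state q_0, where q_n →^τ D_n and q_n →^τ q_{n+1}. It is finitely branching.

Any scalar outcome of a test T on Δ has the form z(Δ), where z(s) ∈ A(T,s) for each of the three states. Every z(D_n) is an outcome on both Θ₁ and Θ₂: move the process to D_n first, unless the test has already succeeded.

Write z(D(x,y)) − z(Δ) = βx + γy. If β ≤ 0, then z(D_0) ≥ z(Δ). If β > 0, then z(D_n) ≥ z(Δ) for large n. The same argument with signs reversed gives an n with z(D_n) ≤ z(Δ). Hence

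Δ ⊑_may Θ₁,  Δ ⊑_may Θ₂,  Θ₁ ⊑_must Δ.

Now use the test a.ω₁ □ b.ω₂ □ c.ω₃, with three distinct success states. Its outcome on Δ is (1/3,1/3,1/3). Its outcomes on Θ₁ and Θ₂ are mixtures Σ w_n D_n, with Σ w_n = 1 for Θ₁ and Σ w_n ≤ 1 for Θ₂.

By comparing masses, each of the three vector comparisons would require Σ w_n D_n = Δ with Σ w_n = 1. The y-coordinate forces w_0 = 1, and the x-coordinate then gives a contradiction. So all three vector comparisons fail. By Proposition 6, so do the corresponding simulation preorders. ∎

## 8. Proof of Theorem 3

*Upper bound.* The operations defining V_must and V_may are nonexpansive in the supremum norm, so rational coefficients suffice in (A) and (B). For a finitary rational process, the resulting values are optimal reachability probabilities in finite rational Markov decision processes. They are computable exactly by linear programming. By Theorem 1, failure of either preorder is recursively enumerable.

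*Lower bound.* Consider a probabilistic finite automaton with initial state q_0 and rational stochastic matrices M_a and M_b. Let acc(w) be its probability of accepting the word w. The halting problem many-one reduces to the question whether acc(w) > 1/2 for some w; see the Condon–Lipton proof of [9, Theorem 1]. This problem was used for trace refinement in [8].

Define

P = a.P □ b.P □ c.(nil ⊕_{1/2} c.nil),

Q_q = a.(⊕_r M_a(q,r)·Q_r) □ b.(⊕_r M_b(q,r)·Q_r) □ c.B_q,

where B_q = nil if q is accepting and B_q = nil ⊓ c.nil otherwise. Put Q = Q_{q_0}. Expressing these equations with rec gives finitary terms. It inserts only finite chains of deterministic τ-steps, which change no value in V_may or V_must, so we ignore them.

Let ν_w be the distribution reached from Q by w ∈ {a,b}*. Suppose acc(w) ≤ 1/2 for all w. Then ν_w ⇒^c nil ⊕_{1/2} c.nil for all w. So the pairs (P,ν_w), together with the identity on nil and c.nil, form both a simulation and a failure simulation. Hence P ⊑_may Q and Q ⊑_must P.

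Conversely, P satisfies ⟨w⟩⟨c⟩(½·⊤ ⊕ ½·⟨c⟩⊤) for every w, where ⟨w⟩ is the sequence of modalities spelling w. Since Q cannot diverge, it satisfies this formula, in either logic, only if acc(w) ≤ 1/2. By Theorem 1, each of the two comparisons therefore implies acc(w) ≤ 1/2 for all w.

The same arguments show that P ⊓ Q is equivalent to Q, in either sense, exactly when acc(w) ≤ 1/2 for all w. Finally, a Π⁰₁-complete set is not recursively enumerable. ∎

## 9. Proof of Theorem 4(a)

The rule is a probabilistic form of the ω-induction of classical testing theory [12]. In this section ◁ means ◁_FS. We use three further properties.

**(i)** If μ ◁† ν, then ν = Σ μ(s)ν_s with s ◁ ν_s. Indeed, by Lemma 5(b) the relation {(s,ν) : s ◁† ν} is a failure simulation.

**(ii)** Always s ◁ 0. If s ◁ ν, then s ◁ η whenever η ⇒ ν or η ≤ ν. For the last case, each move of ν restricts to a smaller move of η. A measure below Σ p_i ν_i has the form Σ p_i η_i with η_i ≤ ν_i. Hence the downward closure of ◁ is a failure simulation.

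**(iii)** Suppose each s →^α Γ is matched by some ν ⇒^α ν′ with Γ ◁† ν′. Suppose also that whenever s refuses X, ν has a ⇒-move to a measure refusing X. Then s ◁ ν. Indeed, a weak move of s is a mixture of staying put and of moves beginning with a transition. So ◁ ∪ {(s,ν)} is a failure simulation.

Call a term *simple* if it has no parallel composition and no recursion other than Ω.

**Lemma 10.** For simple terms, E_Ω ⊢ P ⊑ Q if and only if P ⊑_FS Q.

*Proof.* We adapt the argument of [1] to Ω.

*Soundness.* The laws for ⊕ relate equal distributions, and the monoid laws for □ relate strongly bisimilar terms. The Ω-axioms hold because their left sides have the move ⇒ 0. The other axioms follow by applying (iii) to their outer operators. So does monotonicity of prefixing and ⊓. Monotonicity of ⊕ is linearity, and transitivity follows from Theorem 1.

For □, it suffices to show that s ◁ ν implies (s □ t) ◁ (ν □ t). Use induction on the size of s □ t. If this state has an unguarded Ω, then s ⇒ 0 or t ⇒ 0, so ν □ t ⇒ 0 and (ii) applies. Otherwise its transitions lead to smaller terms, and we apply (iii). Moves of s are matched by ν, and moves of t are copied. Internal moves then use the induction hypothesis, and visible moves of t use downward closure. Refusals are matched by those of ν.

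*Completeness.* Every simple term is provably equal to a normal form

N ::= Ω | N ⊕_p N | N ⊓ N | □_i a_i.N_i.

The common equations push □ inwards as in [1, §9], and the new case uses P □ Ω = Ω.

For a measure ν on normal-form states, let [ν] be a normal form denoting ν + (1−|ν|)Ω. Note that [ν] ⇒ ν. Terms denoting the same distribution are provably equal. Moreover,

N ⇒ ν implies E_Ω ⊢ N ⊑ [ν].  (1)

This follows by induction on N. It is immediate for Ω and for external choices of prefixes, and decomposition handles ⊕. For N = N₁ ⊓ N₂, write ν = p₀N + p₁ν₁ + p₂ν₂ with N_i ⇒ ν_i, and use idempotence of ⊕ and N ⊑ N_i.

Now suppose P ⊑_FS Q, with both in normal form. We use induction on Q.

- If Q = Ω, then P ⇒ 0, and (1) applies.
- If Q = Q₁ ⊕_p Q₂, then P ⇒ pν₁ + (1−p)ν₂ with [ν_i] ⊑_FS Q_i. Use (1) and induction.
- If Q = Q₁ ⊓ Q₂, then P ⊑_FS Q_i for both i. Use induction and P = P ⊓ P.
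- Let Q = □_i a_i.Q_i. Then P ⇒ κ with κ refusing Act ∖ {a_i}_i. Also P ⇒ ν_i →^{a_i} ν′_i with [ν′_i] ⊑_FS Q_i. Apply (1), then use Ω ⊑ nil and Ω ⊑ a_i.Ω to replace the padding in [κ] and [ν_i]. This derives P ⊑ R and P ⊑ P_i, where R refuses Act ∖ {a_i}_i and P_i →^{a_i} [ν′_i]. Schema (M) gives P ⊑ □_i a_i.[ν′_i], and induction finishes the proof. ∎

Define truncations by s|0 = Ω and by giving s|(m+1) a transition →^α Γ|m for each s →^α Γ. Distributions are truncated statewise. The next lemma provides one truncation depth that works for all tests at once.

**Lemma 11.** Let N be a normal form and Q a closed term with N ⊑_FS Q. For every λ ∈ (0,1), we have N ⊕_λ Ω ⊑_FS Q|m for all sufficiently large m.

*Proof.* Let s range over the states of Q. Write s ◀ ν if, for every λ < 1, we have s|m ◁ λν for all sufficiently large m.

Property (ii) holds for ◀. So does (iii), with liftings written as in (i), because s has finitely many transitions and each has finite support.

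List the states of N, adding Ω if necessary, as h_0 = Ω, h_1, …, h_k. Choose the order so that, for j ≥ 1, the transitions of h_j lead only to earlier states. We prove by induction on j that

s ◁ ν implies s ◀ ν, for all s and all ν supported on {h_0, …, h_j}.  (2)

For j = 0 we have ν ⇒ 0, so (ii) applies. For j ≥ 1, put h = h_j and c = Inf_τ 1. Thus c is the least probability of stopping under a τ-scheduler. If c(h) = 0, then h ⇒ 0, and (ii) reduces (2) to the induction hypothesis. So assume c(h) > 0.

Let ν ⊖ y be ν with its mass at h reduced by min(y, ν(h)). Let d(s) be the infimum of the y ≥ 0 such that s ◀ ν ⊖ y for every ν in (2) with s ◁ ν. We show that d = 0.

By (F1), s ◁ ν implies ν(h)c(h) ≤ c(ν) ≤ c(s). Once all mass at h is removed, the induction hypothesis applies. Hence

d(s) ≤ c(s)/c(h).  (3)

Next we claim that

d(s) ≤ max {d(Γ) : s →^τ Γ},  (4)

where the empty maximum is 0. Let y exceed this maximum by ε > 0, and suppose s ◁ ν. We check (iii) for ◀ at the pair (s, ν ⊖ y).

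Since s ◁ ν ⊖ y, refusals are matched. Visible transitions are matched by measures with no mass at h, and the induction hypothesis applies to these.

For s →^τ Γ, choose ν ⇒ ν* = Σ Γ(t)ν_t with t ◁ ν_t. Then t ◀ ν_t ⊖ (d(t)+ε), and

Σ_t Γ(t)(ν_t ⊖ (d(t)+ε)) = ν* − z·h

for some z ≤ y. No transition from h_0, …, h_j enters h, so the mass of ν* at h has never moved. Therefore ν − z·h ⇒ ν* − z·h. As ν ⊖ y ≤ ν − z·h, downward closure supplies the required match. This proves (4).

Starting at s, follow τ-transitions attaining the maximum in (4) until no τ-transition is available. Let L be the number of steps taken and s_n the state after n steps. The probability that this scheduler stops from s_n is at least c(s_n). By (4) and (3),

d(s) ≤ E[d(s_n); L ≥ n] ≤ Pr[n ≤ L < ∞]/c(h).

The right side tends to 0, so d(s) = 0. Given λ < λ′ < 1, we have λν ≤ λ′(ν ⊖ y) for sufficiently small y > 0. Thus s ◀ ν, proving (2).

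Finally, choose N ⇒ Σ Q(t)ν_t with t ◁ ν_t. Then N ⊕_λ Ω ⇒ Σ Q(t)λν_t. Apply (2) to the finitely many t. ∎

We now prove Theorem 4(a). For every closed term P without parallel composition and every f ∈ V_must,

f(P|n) ≤ f(Pⁿ) ≤ f(P),  and  f(P|n) → f(P).  (5)

For the inequalities, note that each inserted Ω in Pⁿ lies under at least n guards. In each comparison, the left process can copy the right one until it is able to diverge.

For the limit, let T be the finite test for f. The maximal schedulers of T‖P form a compact space. The probability of success within n steps is continuous on this space and increases with n. Its minima therefore converge to the minimum of its limit, which is f(P). The n-th minimum is at most f(P|n).

Suppose the derivations in Theorem 4(a) exist. Lemma 10 and (5) give λf(Pⁿ) ≤ f(Q) for all n, λ and f ∈ V_must. Taking limits gives (A), so P ⊑_must Q.

Conversely, suppose P ⊑_must Q, and let N be a normal form of Pⁿ. By (5) and Section 6, N ⊑_FS Q. For large m, Lemma 11 and (5) give

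N ⊕_λ Ω ⊑_FS Q|m ⊑_FS Q^m.

Lemma 10 supplies the derivation. ∎

## 10. Proof of Theorem 4(b)

Induction on m gives u_m^1(s) ◁_S s, and hence U_m^1(Q) ⊑_S Q.

In the other direction, the first n steps of a scheduler for T‖P can be copied in T‖U_n^λ(P), unless one of the added probabilistic branches to nil is taken. So sup A(T,U_n^λ(P)) is at least λ^{2n+1} times that scheduler's probability of success within n steps.

These facts prove the "if" direction, by soundness of E_may, letting first λ → 1 and then n → ∞. They also give

f(U_m^1(Q)) → f(Q) for every f ∈ V_may.  (6)

For the converse, say that a property of distributions is *forced near* μ if there are a finite B ⊆ V_may and δ > 0 such that the property holds for every distribution ν, in any pLTS, satisfying

f(ν) ≥ f(μ) − δ for all f ∈ B.

Finite conjunctions of such properties are again forced near μ.

**Lemma 12.** Let μ ⇒^α Γ, where μ and Γ are distributions and Γ has finite support. Suppose a property Π_t is forced near each t in that support, and let 0 < λ < 1. Then the following property of ν is forced near μ: there is a full partial α-move (ρ, Σ_t ν_t) of ν such that, for each t, |ν_t| ≥ λΓ(t) and ν_t/|ν_t| has Π_t.

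*Proof.* Choose witnesses (B_t,δ_t) with 1 ∈ B_t. Put I = {(t,f) : f ∈ B_t} and x(t,f) = Γ(t)f(t). For a probability vector w on I, define

f_w = Sup_α max_t (Σ_{f∈B_t} w(t,f)·f).

This lies in V_may, which is convex and contains 0. The move μ ⇒^α Γ gives f_w(μ) ≥ w·x.

For a distribution ν, let Y be the convex set of vectors y(t,f) = f(ν_t) obtained from full partial moves (ρ, Σ_t ν_t). Splitting each move according to a maximising index shows that f_w(ν) = sup_{y∈Y} w·y.

Let B consist of the f_w with w in a finite δ-net of the simplex, for the ℓ¹ norm. If f(ν) ≥ f(μ) − δ for all f ∈ B, then

sup_{y∈Y} w·(y−x) ≥ −2δ

for every probability vector w. By separation, some y ∈ Y is at least x − 3δ in every coordinate.

The coordinates (t,1) give |ν_t| ≥ Γ(t) − 3δ. Consequently |ν_t| ≤ Γ(t) + 3kδ, where k is the size of the support of Γ. For δ small enough in terms of Γ, λ and the δ_t, we obtain |ν_t| ≥ λΓ(t) and f(ν_t)/|ν_t| ≥ f(t) − δ_t for all f ∈ B_t. ∎

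Fix λ ∈ (0,1). We show by induction on n that the property u_n^λ(s) ◁_S ν is forced near s, for each state s of P. The case n = 0 holds because every distribution simulates nil.

For the step, apply Lemma 12 to each of the finitely many transitions s →^α Γ, taking the Π_t from the induction hypothesis. In the resulting move, ν′ = Σ ν_t has mass at least λ, and

ν′/|ν′| ≥ λ Σ_t Γ(t) ν_t/|ν_t|.

Assigning the excess to nil gives U_n^λ(Γ) ◁_S† ν′/|ν′|. The part of ν that makes this α-move has mass at least λ. Assigning the excess to nil again gives

α.U_n^λ(Γ) ⊕_λ nil ⊑_S ν.

This holds for every transition of s, so u_{n+1}^λ(s) ◁_S ν.

One more application of Lemma 12, with μ = Γ = P and α = τ, shows that U_n^λ(P) ⊑_S ν is forced near P.

Now suppose sup A(T,P) ≤ sup A(T,Q) for all T. Then f(P) ≤ f(Q) for all f ∈ V_may. By (6), U_m^1(Q) satisfies the finitely many required inequalities when m is large. Hence U_n^λ(P) ⊑_S U_m^1(Q). Both terms are free of recursion and parallel composition, so the completeness theorem of [1] gives a derivation in E_may.

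If Q is tight, Section 6 shows that the comparison of suprema is equivalent to P ⊑_may Q. ∎
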